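\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\mcg}{\MCG(\Sigma_{g,b})}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\title[On the smallest quotients of mapping class groups]{On the smallest quotients of mapping class groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kielak--Pierro that, in genus $g\geqslant 3$ and with any number of boundary components, $\Sp_{2g}(2)$ is the unique smallest non-trivial quotient of the mapping class group. The order and the kernel of the quotient map are both obtained by counting conjugates of a Dehn twist. Neither the classification of finite simple groups nor the Torelli group is used.
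\end{abstract}

\maketitle

\section{Introduction}

Zimmermann~\cite{Zim} showed that the mapping class group of a closed orientable surface of genus $g\in\{3,4\}$ has no non-trivial quotient smaller than $\Sp_{2g}(2)$, and conjectured the same for all $g\geqslant 3$. Kielak and Pierro~\cite{KP} settled the conjecture in the following form, of which we give a short proof.

\begin{mainthm}
Let $g\geqslant 3$ and $b\geqslant 0$, and let $\phi\colon\mcg\to K$ be an epimorphism onto a non-trivial finite group. Then $|K|\geqslant|\Sp_{2g}(2)|$. If equality holds, then $K\cong\Sp_{2g}(2)$, and $\phi$ is the natural map $\mcg\to\Sp_{2g}(2)$ followed by an automorphism of $\Sp_{2g}(2)$.
\end{mainthm}

Here $\Sigma_{g,b}$ is the compact connected oriented surface of genus $g$ with $b$ boundary components. Filling these in with discs gives a closed surface $\Sigma_g$, and $\mcg$ acts on $H=\mathrm H_1(\Sigma_g;\F_2)$ preserving the non-degenerate intersection form $\langle\cdot,\cdot\rangle$. This action is the natural map
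\[
\nu\colon\mcg\to\Sp(H)=\Sp_{2g}(2).
\]
It is onto, since capping, the symplectic representation, and reduction modulo $2$ are all surjective (see \cite[Chapters 3, 4 and 6]{FM}).

\smallskip
The argument in \cite{KP} goes through the Classification of Finite Simple Groups, using projective representations and the work of Berrick--Gebhardt--Paris~\cite{BGP} on subgroups of small index. The simplest earlier proof we know is due to Kolay~\cite{Kol} (see also the survey \cite{CM}). He constructs $2^{2g}-1$ Dehn twists with distinct images in $K$, and bounds $|K|$ by applying the orbit--stabiliser theorem to a pair of twists. The argument is an induction on the genus of a closed surface, with a centre factored out at each step; boundary components are treated afterwards. To settle the case of equality he invokes two substantial theorems: the Birman--Powell--Johnson theorem on normal generators of the Torelli group, and the generation of the level $2$ congruence subgroup of $\Sp_{2g}(\Z)$ by squares of transvections.

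\smallskip
Our proof has two steps. The first is the lower bound, and the ideas here are Kolay's: twists along band sums are told apart by what they commute with, and then orbits are counted. We carry out the count along a single chain of centralisers in $K$. This treats all $g$ and $b$ at once, and dispenses with the induction on the genus and with the centres.

The second step is the main simplification, and to our knowledge it is new. If the bound is attained, then the twists we have counted exhaust a conjugacy class of $K$. Comparing the sizes of two subsets of this class shows that non-commutation obeys the same rule as the intersection form modulo $2$ (Lemma~\ref{rule}). Hence intersection numbers modulo $2$ can be read off in $K$, and $\nu$ factors through $\phi$. Both of the generation theorems above are thereby avoided, and so is the simplicity of $\Sp_{2g}(2)$. The rule itself is a form of the cotriangle property, familiar from the work of Shult and Hall on symplectic geometry over $\F_2$ (see \cite{Hall}), but we use no result from that theory.

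\section{Mapping class groups and their Dehn twists}

Mapping classes preserve the orientation and fix the boundary pointwise. A \emph{curve} is an unoriented simple closed curve in the interior of $\Sigma_{g,b}$, and $T_\gamma$ is the right-handed Dehn twist along the curve $\gamma$. We also write $\gamma$ for the class of $\gamma$ in $H$. Two curves \emph{cross once} if they meet transversely in exactly one point, and an ordered pair of such curves is a \emph{handle}.

Let $g\geqslant 3$. We will use the following textbook facts.

\begin{enumerate}
\item[(F1)] We have $fT_\gamma f^{-1}=T_{f(\gamma)}$. Twists along disjoint curves commute, and twists along curves crossing once satisfy the braid relation. The action of $T_\gamma$ on $H$ is $v\mapsto v+\langle\gamma,v\rangle\gamma$. See \cite[Sections 3.3, 3.5 and 6.3]{FM}.

\item[(F2)] The group $\mcg$ acts transitively on the isotopy classes of non-separating curves, and, for each $h$, on those of ordered $h$-tuples of pairwise disjoint handles. This is the change of coordinates principle \cite[Section 1.3]{FM}: regular neighbourhoods of the handles are one-holed tori, and their complement is a connected surface whose type depends only on $g$, $b$ and $h$.

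\item[(F3)] The group $\mcg$ is generated by the twists along a finite set $\cS$ of non-separating curves which span $H$, and any two of which are disjoint or cross once. See \cite[Corollary 4.16 and Figure 4.10]{FM}.

\item[(F4)] The group $\mcg$ is perfect \cite[Theorem 5.1]{Kor}.
\end{enumerate}

From now on $\phi\colon\mcg\to K$ is an epimorphism onto a non-trivial finite group, and $t_\gamma=\phi(T_\gamma)$. By (F1) and (F2), the elements $t_\gamma$ with $\gamma$ non-separating form a conjugacy class $D$ of $K$. For $x,y\in K$ we define $\omega(x,y)\in\F_2$ by
\[
\omega(x,y)=\begin{cases}0&\text{if } xy=yx,\\ 1&\text{otherwise.}\end{cases}
\]

Our first observation is well known; compare \cite[Section 2]{KP}.

\begin{lem}\label{detect}
If $\gamma$ and $\delta$ are disjoint then $t_\gamma$ and $t_\delta$ commute, and if they cross once then $t_\gamma$ and $t_\delta$ do not commute. In either case $\omega(t_\gamma,t_\delta)=\langle\gamma,\delta\rangle$.
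\end{lem}

\begin{proof}
The first claim is part of (F1). If $t_\gamma$ and $t_\delta$ commuted for one handle $(\gamma,\delta)$, then by (F2) they would commute for every handle. The generators in (F3) would then have commuting images, and $K$ would be abelian, contrary to (F4).
\end{proof}

Fix pairwise disjoint handles $(\alpha_1,\beta_1),\dots,(\alpha_g,\beta_g)$. Put
\[
\cB_h=\{\alpha_1,\beta_1,\dots,\alpha_h,\beta_h\}\quad\text{and}\quad \cB=\cB_g.
\]

\begin{lem}\label{curves}
For every non-empty $I\subseteq\cB$ there is a curve $\gamma_I$ which crosses each member of $I$ once and is disjoint from the other members of $\cB$. Moreover,
\begin{equation}\label{pattern}
I=\{\delta\in\cB : t_\delta \text{ does not commute with } t_{\gamma_I}\},
\end{equation}
and so the $t_{\gamma_I}$ are $2^{2g}-1$ distinct elements of $D$.
\end{lem}

\begin{proof}
A small one-holed torus around $\alpha_i\cup\beta_i$ contains a curve crossing only $\alpha_i$, a curve crossing only $\beta_i$, and a curve crossing both, each exactly once: take a parallel copy of $\beta_i$, a parallel copy of $\alpha_i$, and a $(1,1)$-curve. So some disjoint union $M$ of curves has the required crossings with $\cB$. Choose $M$ with as few components as possible.

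The complement of $\bigcup\cB$ is connected. If $M$ were disconnected, this complement would therefore contain an arc joining two different components of $M$ and otherwise missing $M$. A band sum along the arc would merge these components without changing the crossings with $\cB$. Hence $M$ is a single curve $\gamma_I$. It is non-separating, as it crosses some curve once, and \eqref{pattern} follows from Lemma~\ref{detect}.
\end{proof}

\section{Smallest finite quotients of \texorpdfstring{$\mcg$}{MCG}}

\subsection{Centralisers}

Counting symplectic bases of $H$ gives the familiar formula
\[
|\Sp_{2g}(2)|=\prod_{h=1}^g(2^{2h}-1)\,2^{2h-1}.
\]
We find each of these factors in $K$.

\begin{prop}\label{bound}
We have $\displaystyle\frac{|K|}{|\Sp_{2g}(2)|}\geqslant\frac{|D|}{2^{2g}-1}\geqslant 1$.
\end{prop}

\begin{proof}
For $0\leqslant h\leqslant g$ let $C_h$ be the centraliser in $K$ of all the $t_{\alpha_i}$ and $t_{\beta_i}$ with $i>h$. For $h\geqslant 1$ let $C_h'$ be the centraliser of $t_{\alpha_h}$ in $C_h$, so that $C_{h-1}$ is the centraliser of $t_{\beta_h}$ in $C_h'$. Thus
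\[
K=C_g\geqslant C_g'\geqslant C_{g-1}\geqslant\dots\geqslant C_1'\geqslant C_0.
\]

Let $I\subseteq\cB_h$ be non-empty, and pick $\delta\in I$. Then $(\gamma_I,\delta)$ is a handle disjoint from the handles $(\alpha_i,\beta_i)$ with $i>h$. By (F2), some mapping class fixes the latter handles and takes $(\alpha_h,\beta_h)$ to $(\gamma_I,\delta)$. Its image lies in $C_h$ and conjugates $t_{\alpha_h}$ to $t_{\gamma_I}$. Since the $t_{\gamma_I}$ are distinct, the orbit--stabiliser theorem gives
\[
[C_h:C_h']\geqslant 2^{2h}-1.
\]

If $\alpha_h\in I$, we may instead take $(\alpha_h,\beta_h)$ to the handle $(\alpha_h,\gamma_I)$. We then obtain an element of $C_h'$ conjugating $t_{\beta_h}$ to $t_{\gamma_I}$. There are $2^{2h-1}$ such sets $I$, and so
\[
[C_h':C_{h-1}]\geqslant 2^{2h-1}.
\]
To finish, multiply all the indices, noting that the first is $[C_g:C_g']=|D|$.
\end{proof}

\subsection{The intersection form}

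We now show that $K$ remembers the form $\langle\cdot,\cdot\rangle$ whenever $D$ is as small as possible.

\begin{lem}\label{rule}
Suppose that $|D|=2^{2g}-1$. Then for all $x,y,z\in D$ we have
\[
\omega(xyx^{-1},z)=\omega(y,z)+\omega(x,y)\,\omega(x,z).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{curves}, the map $I\mapsto t_{\gamma_I}$ is a bijection from the non-empty subsets of $\cB$ to $D$.

The identity is clear if $x$ and $y$ commute, so suppose that they do not. We are free to conjugate $x$, $y$ and $z$ simultaneously, so we may take $x=t_{\alpha_1}$. Then $y=t_{\gamma_I}$ for some $I$, and $\alpha_1\in I$ by \eqref{pattern}. Thus $(\alpha_1,\gamma_I)$ is a handle, and by (F2) we may conjugate again to arrange that $x=t_{\alpha_1}$ and $y=t_{\beta_1}$.

For $u\in D$ let $N(u)$ be the set of elements of $D$ that do not commute with $u$. Put $w=xyx^{-1}$. We have to show that $N(w)$ is the symmetric difference $N(x)\mathbin{\triangle}N(y)$.

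The braid relation gives $w=y^{-1}xy$, so the group generated by any two of $x,y,w$ contains the third. An element commuting with exactly one of $x$ and $y$ therefore cannot commute with $w$. In other words,
\[
N(x)\mathbin{\triangle}N(y)\subseteq N(w).
\]
By \eqref{pattern}, the left-hand side corresponds to the subsets of $\cB$ containing exactly one of $\alpha_1$ and $\beta_1$, and so has $2^{2g-1}$ elements. The right-hand side is conjugate to $N(x)$, which corresponds to the subsets containing $\alpha_1$, and so it has $2^{2g-1}$ elements as well. Hence the inclusion is an equality.
\end{proof}

\begin{prop}\label{kernel}
If $|D|=2^{2g}-1$, then $\ker\phi\leqslant\ker\nu$.
\end{prop}

\begin{proof}
We claim that every $f\in\mcg$ satisfies
\begin{equation}\label{form}
\omega(t_{f(\gamma)},t_\delta)=\langle f(\gamma),\delta\rangle\quad\text{for all }\gamma,\delta\in\cS.
\end{equation}
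For $f=1$ this is Lemma~\ref{detect}. Suppose that \eqref{form} holds for $f$, and let $\varepsilon\in\cS$. Using Lemma~\ref{rule}, then \eqref{form} for $f$ and for $1$, and finally (F1), we get
\begin{align*}
\omega\big(t_\varepsilon\, t_{f(\gamma)}\, t_\varepsilon^{-1},t_\delta\big)
&=\omega(t_{f(\gamma)},t_\delta)+\omega(t_\varepsilon,t_{f(\gamma)})\,\omega(t_\varepsilon,t_\delta)\\
&=\langle f(\gamma),\delta\rangle+\langle\varepsilon,f(\gamma)\rangle\langle\varepsilon,\delta\rangle\\
&=\langle T_\varepsilon f(\gamma),\delta\rangle,
\end{align*}
which is \eqref{form} for $T_\varepsilon f$. So \eqref{form} holds for all positive words in the generators from (F3). This proves the claim, because \eqref{form} depends only on the image $(\phi(f),\nu(f))$ of $f$ in a finite group, where inverses are positive powers.

Now let $f\in\ker\phi$. Then $t_{f(\gamma)}=t_\gamma$, and \eqref{form} gives $\langle f(\gamma),\delta\rangle=\langle\gamma,\delta\rangle$ for all $\gamma,\delta\in\cS$. As $\cS$ spans $H$ and the form is non-degenerate, $\nu(f)=1$.
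\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
Let $g\geqslant 3$ and $b\geqslant 0$, and let $\phi\colon\mcg\to K$ be an epimorphism onto a non-trivial finite group. Then $|K|\geqslant|\Sp_{2g}(2)|$. If equality holds, then $K\cong\Sp_{2g}(2)$, and $\phi$ is the natural map $\mcg\to\Sp_{2g}(2)$ followed by an automorphism of $\Sp_{2g}(2)$.
\end{thm}

\begin{proof}
Proposition~\ref{bound} gives the inequality, and shows that equality forces $|D|=2^{2g}-1$. In that case Proposition~\ref{kernel} yields a homomorphism $\theta\colon K\to\Sp_{2g}(2)$ with $\nu=\theta\circ\phi$. It is a surjection between finite groups of the same order, and hence an isomorphism. Therefore $\phi=\theta^{-1}\circ\nu$, and under any identification of $K$ with $\Sp_{2g}(2)$ the map $\theta^{-1}$ is an automorphism.
\end{proof}

\begin{rmk}
Fact (F4) served only to ensure that $K$ is non-abelian, and (F1)--(F3) also hold in genus $2$. The same proof thus applies to the non-abelian finite quotients of $\MCG(\Sigma_{2,b})$. For $b=0$ this case is also covered by \cite{Kol}.
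\end{rmk}

\end{document}
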